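\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}\newcommand{\ot}{\otimes}
\newcommand{\tT}{\widetilde T}\newcommand{\tP}{\widetilde\Pi}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Hom}{Hom}
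\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Hopf algebras of dimension $p^aq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes, $q$ odd. We prove that a Hopf algebra of dimension $p^aq$ over an algebraically closed field of characteristic zero, or its dual, has a commutative Hopf subalgebra of dimension divisible by $q$. Semisimplicity is not assumed. This completes the classification in dimension $p^2q$ and proves the conjecture of Ng and Wang on dimension $8q$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $p\ne q$ are primes. Kaplansky's problem asks for the list of all Hopf algebras over $\kk$ of a given dimension. For semisimple Hopf algebras whose dimension has two prime divisors, the Burnside theorem of Etingof, Nikshych and Ostrik \cite{ENO} gives a uniform approach. Without semisimplicity, each form of the dimension has needed its own argument.

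The answer is known in dimensions $p$ \cite{Z}, $p^2$ \cite{Ng1}, $2p$ \cite{Ng2} and $2p^2$ \cite{HN}. Recently Zhen, Liu and Yu \cite{ZLY} proved that all Hopf algebras of dimension $pq$ are semisimple. In dimension $p^2q$ the semisimple Hopf algebras \cite{Na,ENO} and the pointed ones \cite{AN} are classified, and dimension $4q$ is settled for $q\le11$ \cite{CN}. See \cite{BG} for a survey.

Garc\'ia and Vay \cite{GV} treated dimension $16$. There $H$ or $H^*$ always has the \emph{Chevalley property}, meaning that its coradical is a Hopf subalgebra. Ng and Wang \cite{NW} found that this fails in dimension $8q$ for every odd $q$. They conjectured that their example $\mathcal N_{8q}=\mathcal N(2q,-1)$ and its dual are the only exceptions, and they proved it for $q=3$.

Our main result holds in all dimensions $p^aq$. If $e\ge1$ is a power of $p$ dividing $q-1$, let $G_e=\ZZ/q\rtimes\ZZ/e$ be the subgroup of order $qe$ of the affine group of $\FF_q$.

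\begin{theorem}\label{main}
Let $H$ be a Hopf algebra of dimension $p^aq$, with $q$ odd.
\begin{enumerate}[(i)]
\item For some $e$ there is a surjective Hopf algebra map from the Drinfeld double $D(H)$ to $\kk G_e$ which sends the $R$-matrix to $1\ot1$.
\item $H$ or $H^*$ has a Hopf subalgebra $\kk^{G_f}$ with $f\mid e$.
\item If $e=1$, in particular if $q\not\equiv1\pmod p$, then $H$ or $H^*$ has a central group-like element of order $q$.
\end{enumerate}
\end{theorem}

In case (iii), $H$ is an extension built from $\kk[\ZZ/q]$ and a Hopf algebra of dimension $p^a$. We deduce Theorem \ref{main} from a statement on tensor categories.

\begin{theorem}\label{cat}
Let $\cC$ be a pivotal integral finite tensor category of Frobenius--Perron dimension $p^aq$, with $q$ odd. Then its Drinfeld center has a Tannakian subcategory $\Rep G_e$ for some $e$.
\end{theorem}

Two classifications follow from Theorem \ref{main}.

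\begin{theorem}\label{ppq}
If $H$ is a non-semisimple Hopf algebra of dimension $p^2q$, then $H$ or $H^*$ is pointed. Thus $H$ is one of the Hopf algebras of \cite[Lemma A.1]{AN} or the dual of one.
\end{theorem}

\begin{proof}
By \cite{HN} we may take $q$ odd. Let $\kk G'$ and $\kk G''$ be the images of $H$ and $H^{*\mathrm{cop}}$ in $\kk G_e$, so that $G_e=G'G''$.

Suppose that $e>1$. A character of $G_e$ of order $p$ is a one-dimensional $D(H)$-module. If it is trivial on $G'$ or $G''$, it gives a central group-like of order $p$ in $H$ or $H^*$. The quotient has dimension $pq$, so $H$ is semisimple by \cite{Ng2,ZLY}. Otherwise $|G'||G''|\ge p^2q$. The composite $\kk^{G''}\to H\to\kk G'$ is trivial, because the $R$-matrix goes to $1\ot1$. By dimensions this sequence is exact, and again $H$ is semisimple.

Hence $e=1$, and we may assume that $H^*$ has a central group-like of order $q$. Then $H$ is a crossed product of $\ZZ/q$ with a non-semisimple Hopf subalgebra $A$ of dimension $p^2$, which is a Taft algebra \cite{Ng1}. The quiver of $A$ is an oriented cycle. Conjugation by a homogeneous unit of $H$ fixes the vertex given by the counit, so it fixes all vertices. Therefore $H/(\Rad A)H$ is commutative and $H^*$ is pointed.
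\end{proof}

\begin{theorem}\label{eightq}
Let $\dim H=8q$, with $q$ odd. If neither $H$ nor $H^*$ has the Chevalley property, then $H$ is isomorphic to $\mathcal N_{8q}$ or to its dual.
\end{theorem}

\begin{proof}
By \cite[Thm. 6.9]{NW} this holds if $H$ has a Hopf subalgebra of dimension $q$ or $2q$. By Theorem \ref{main} (ii) and duality, the only other possibility is a semisimple Hopf subalgebra $A\subset H$ of dimension $4q$. The radical of the $A$-module algebra $H^*$ is $A$-stable \cite{Li}. So the coradical of $H$ is a Hopf module, and is free over $A$ \cite{NZ}. It is smaller than $H$, hence equal to $A$, contrary to the hypothesis.
\end{proof}

\begin{rmk}
(i) We do not treat dimension $2p^a$ for $a>2$.

(ii) Several of our tools have known models. Proposition \ref{cong} adapts the congruence and Galois theorems of \cite{NS,SZ} and the Cauchy theorem of \cite{KSZ}, which concern the semisimple case. The existence of a simple projective object in the center is due to Gainutdinov and Runkel \cite{GR}. Lemmas \ref{points} and \ref{codeg} parallel Ostrik's results on formal codegrees \cite{O1,O2}. Section \ref{sec:block} follows Brauer's theory of blocks of defect one \cite{Br}, and Lemma \ref{cassels} is an estimate of the type used by Cassels \cite{Ca}.
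\end{rmk}

In Section \ref{sec:center} we let $\SL_2(\ZZ/N)$ act on the classes of projective objects of the center. In Section \ref{sec:block} we study the simple objects whose central characters are congruent to the dimension modulo $q$. They turn out to be projective. In Section \ref{sec:inv} we use them to find a non-trivial invertible object. This is the hardest step, since the unit object is not among them unless the category is semisimple. Theorems \ref{cat} and \ref{main} are proved in Section \ref{sec:proof}.

We may and do take $\kk=\CC$. Our reference for tensor categories is \cite{EGNO}. We write $d$ for the Frobenius--Perron dimension, $P_X$ for the projective cover of $X$, and $\cS$ for the antipode. For a prime $r$, the $r$-part of an integer $N$ is $N_r$, and $N_{r'}=N/N_r$. The same subscript denotes the $r$-part of an element of finite order. Finally, $\sigma_u$ is the automorphism $\zeta_N\mapsto\zeta_N^u$ of $\QQ(\zeta_N)$.

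\section{The modular group and the Drinfeld center}\label{sec:center}

In this section $\cC$ is a pivotal integral finite tensor category of any dimension $n$. Its center $\cZ$ is non-degenerate, of dimension $n^2$. It is unimodular and pivotal, so its Cartan matrix is symmetric. Let $F:\cZ\to\cC$ be the forgetful functor and $I$ its left adjoint. On a block $B$ of $\cZ$ the twist $\theta$ has a single eigenvalue $\theta_B$, which is a root of unity \cite{E}.

Let $\Gr$ be the Grothendieck ring of $\cZ$. Let $\cK$ be the complex vector space with basis the $P_X$, for $X$ simple in $\cZ$. The pairing $\la P,X\ra=\dim\Hom(P,X)$ makes the $\Gr$-module $\cK$ dual to $\Gr_\CC$. So each character $\chi$ of $\Gr$ has exactly one eigenline in $\cK$, spanned by
\[
R_\chi=\sum_X\chi(X^*)P_X .
\]
Put $R=R_d$, and let $R_\cC$ be the analogous projective object of $\cC$. Then $I(R_\cC)=R$.

\subsection{String-nets on the torus}

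Let $\cT$ be the string-net space of the torus built from the projective objects of $\cC$ \cite{MSWY,RST}. It is spanned by $\cC$-labelled graphs with a projective edge, modulo local relations. The group $\SL_2(\ZZ)$ acts on it through diffeomorphisms. We use the elements
\[
T(m,l)=(m,l+m),\qquad S(m,l)=(l,-m),\qquad \tT(m,l)=(m-l,l),
\]
which satisfy $\tT=STS^{-1}=S^{-1}TS=T^{-1}S^{-1}T^{-1}$.

By \cite{MSWY}, string-nets satisfy excision and the category attached to a circle is $\cZ$. A boundary label $U$ corresponds to $I(U)$, and the Dehn twist to $\theta$. Cut the torus along the curve $(0,1)$. This identifies $\cT$ with the span of the pairs $(P,f)$, where $P\in\cZ$ is projective and $f$ is an endomorphism of $P$, modulo linearity in $f$ and the trace relations. Moreover $T(P,f)=(P,\theta f)$.

Thus $\cT$ is finite-dimensional and is a direct sum of subspaces $\cT_B$ indexed by the blocks; let $\Pi_B$ be the projections. Also $\cT=\cK\oplus\cT_+$, where $\cK$ is spanned by the pairs $(P,\id)$ and $\cT_+$ by the pairs with $f$ nilpotent. We extend the pairing by letting $\la(P,f),X\ra$ be the trace of $f$ on $\Hom(P,X)$.

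Let $x\in\ZZ^2$ be primitive. The simple closed curve of class $x$, labelled by a projective $U\in\cC$, is a vector $U^x\in\cT$. If it is labelled by any $V\in\cZ$, it can be laid over a string-net by means of the half-braiding, and gives an operator $V^x$. The following properties are read off from the pictures.
\begin{enumerate}
\item[(T1)] $gV^xg^{-1}=V^{gx}$ and $gU^x=U^{gx}$ for $g\in\SL_2(\ZZ)$, and $V^{-x}=(V^*)^x$.
\item[(T2)] $U^{(1,0)}=I(U)$ and $V^{(1,0)}(P,f)=(V\ot P,\id\ot f)$. The latter makes $\cT$ a $\Gr$-module. The operator $V^{(0,1)}$ composes $f$ with the partial trace over $V$ of the double braiding of $V$ and $P$.
\item[(T3)] For $m>0$, $V^{(m,l)}(P,f)=(V^{\ot m}\ot P,\rho^l(\id\ot f))$, where $\rho$ rotates the $m$ strands by one step around the cylinder. It is natural in $P$, and $\rho^m=\theta\,(\id\ot\theta^{-1})$. Likewise $\la U^{(m,l)},X\ra$ is the trace of $\rho^l$ for a rotation $\rho$ of $\Hom_\cC(U^{\ot m},FX)$ with $\rho^m=\theta_X$. For $j\mid m$, $\rho^j$ is the rotation attached to $V^{\ot j}$ or $U^{\ot j}$.
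\item[(T4)] If $J\in\cZ$ is invertible, with self-braiding $c_J\in\CC^\times$, then resolving one crossing gives $J^{(1,1)}=c_J^{\pm1}J^{(1,0)}J^{(0,1)}$. The sign depends only on conventions.
\end{enumerate}
By (T2), $V^{(0,1)}$ has a single eigenvalue $\chi_B(V)$ on $\cT_B$, and $\chi_B$ is a character of $\Gr$. For $X$ simple in $B$ we also write $\chi_X$.

\begin{lemma}\label{blocks}
(i) If $\chi_B(P)\ne0$ for a projective $P$, then $B$ is the block of a simple projective object.

(ii) The map $B\mapsto\chi_B$ is a bijection onto the characters of $\Gr$. Let $e_B\in\Gr_\CC$ be the corresponding primitive idempotents, and $Y_0$ the simple projective object with character $d$. Then $e_BY_0\ne0$ in $\Gr_\CC$ for all $B$.
\end{lemma}

\begin{proof}
(i) For $X$ simple in $B$, the map $\chi_B(P)\id_X$ factors through the projective object $X\ot P\ot P^*$.

(ii) If $Q$ is projective then $Q\cdot\cT\subseteq\cK$, because tensoring with $Q$ splits an $f$-stable composition series of $P$. So the idempotent $R/n^2\in\Gr_\CC$ has image $\CC R$ in $\cT$. It kills no non-zero projective object. Conjugating by $S$, we see that exactly one block has character $d$. By (i) it is the block of a simple projective $Y_0$. We also see that $S^{-1}R\in\CC Y_0$, and that $a=S^{-1}P$ has $\la a,Y_0\ra\ne0$ for every non-zero projective $P$.

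Take $P$ in $B$. Then $Y_0^*\cdot a$ is a non-zero element of $\cK\cap S^{-1}\cT_B$. On the $\Gr$-module $S^{-1}\cT_B$ the only eigenvalue of $V$ is $\chi_B(V^*)$, so this module contains the eigenline of $\cK$ for that character. The sum of these modules is direct, hence the $\chi_B$ are distinct. Every character occurs since $\cK$ is faithful. The last assertion follows from $Y_0^*\cdot a\ne0$ by duality.
\end{proof}

In particular $e_B^{(0,1)}=\Pi_B$, and the semisimple part of $\tT$ is multiplication by $\vartheta=\sum_B\theta_Be_B$.

\subsection{Congruence and integrality}

By (T3) the operators $V^x$ act on $\cT/\cT_+=\cK$. We also view the vectors $U^x$ in this quotient.

\begin{lemma}\label{poly}
There is $N$, with $T^N$ unipotent, such that the following hold.
\begin{enumerate}[(i)]
\item For each primitive $x\in(\ZZ/N)^2$ there are a matrix $V_x(z)$ and a vector $U_x(z)$ of polynomials over $\QQ(\zeta_N)$ such that $V^{(m,l)}=V_x(m)$ and $U^{(m,l)}=U_x(m)$ for all primitive $(m,l)\equiv x$ other than $(-1,0)$. Applying $\sigma_u$ to the coefficients replaces $x$ by $\diag(1,u)x$.
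\item Let $r$ be a prime and $X,X'$ simple in $\cZ$. There is $c$, independent of $k,U,V$, such that $r^{k-c}$ divides $\dim\Hom(U^{\ot r^k},FX)$ if $\theta_{X,r}\ne1$, and divides $\dim\Hom(V^{\ot r^k}\ot P_{X'},X)$ if $\theta_{X,r}\ne\theta_{X',r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(m,l)$ be an entry of $V^{(m,l)}$ or $U^{(m,l)}$. For $m>0$ it is $\Tr\rho^l$, a sum of roots of unity. By (T1), all these numbers lie in one finitely generated field. So they lie in one field $\QQ(\zeta_N)$, and we may assume that $T^N$ is unipotent. The eigenvalues of $\rho$ have order dividing $mN$, so
\begin{equation}\label{gal}
\sigma_u\Phi(m,l)=\Phi(m,ul)\qquad(m>0,\ \gcd(u,mN)=1).
\end{equation}

(ii) By the last sentence of (T3), the traces of all powers of $\rho$ lie in $\QQ(\zeta_N)$. Hence so does its characteristic polynomial. In the cases stated, each eigenvalue has order divisible by $r^{k+1}$, and so has degree over $\QQ(\zeta_N)$ divisible by $r^{k-c}$.

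(i) Let $l\equiv l'\pmod N$ both be prime to $m>0$. There is $u\equiv1\pmod N$, prime to $m$, with $ul\equiv l'\pmod{mN}$. Thus $\Phi(m,l)=\Phi(m,l')$.

For $l\neq0$, unipotence of $\tT^N$ shows that $\Phi(\cdot,l)$ is a polynomial on the progression $m+Nl\ZZ$. By the previous paragraph, two such polynomials coincide if $l\equiv l'\pmod N$ and the progressions meet. Let $(m,l)\equiv(m',l')\pmod{N^2}$. Choose $l''\equiv l\pmod N$ equal to $\gcd(l,N)$ times a large prime. Then $m+Nl''\ZZ$ meets both $m+Nl\ZZ$ and $m'+Nl'\ZZ$. So the polynomial depends only on the class modulo $N^2$. Replace $N$ by $N^2$, and note that $\Phi(1,0)=\Phi(1,N)$. The Galois statement is \eqref{gal}.
\end{proof}

Write $\SL_2(\ZZ/N)=\prod_r\mathsf G_r$, where $\mathsf G_r=\SL_2(\ZZ/N_r)$, and let $S_r,T_r,\tT_r$ be the components of $S,T,\tT$. Put $\delta_u=\diag(u,u^{-1})$.

\begin{prop}\label{cong}
The group $\SL_2(\ZZ/N)$ acts on $\cK$ by matrices over $\QQ(\zeta_N)$, with the following properties.
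\begin{enumerate}[(i)]
\item $T=\sum\theta_B\Pi_B$, $S\Pi_BS^{-1}=e_B$, and $\tT=\vartheta$ fixes every $I(U)$.
\item $\sigma_u$ sends the matrix of $g$ to that of $\diag(1,u)\,g\,\diag(1,u)^{-1}$; thus $\sigma_u(S)=S\delta_u$. Moreover $\delta_u$ maps $\Pi_B\cK$ to $\Pi_{B'}\cK$, where $\chi_{B'}=\sigma_u\chi_B$, and $\overline{\chi_B(V)}=\chi_B(V^*)$.
\item If $r\ne s$ are primes, the spectral idempotents of $\tT_s$ in $\Gr_\CC$ are integral at all primes above $r$. So are the matrices of $\mathsf G_s$.
\item $\mathsf G_r$ acts trivially, or equivalently $T_r=1$, if and only if $r\nmid n$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\theta=\sum\theta_B\Pi_B$. By (T1), $\theta V_x(z)\theta^{-1}=V_{Tx}(z)$. For $j\equiv1\pmod N$ and $l\ne0$, the operator $\tT^jV^{(m,l)}\tT^{-j}$ of $\cT$ is polynomial in $j$ and induces $V_{\tT x}(m-jl)$ on $\cK$. Evaluating the polynomials at $j=0$ gives $\vartheta V_x(z)\vartheta^{-1}=V_{\tT x}(z)$. In the same way $\theta U_x=U_{Tx}$ and $\vartheta U_x=U_{\tT x}$.

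Let $\omega$ be an operator which commutes with all $V_x(z)$ and fixes all $U_x(z)$. It commutes with $\Gr$, so it is multiplication by an element of $\Gr_\CC$. It fixes $R_\cC^{(0,1)}\in\CC^\times Y_0$, so it is unipotent by Lemma \ref{blocks} (ii). It commutes with $\theta$ and $\vartheta$. Therefore the group $\la\theta,\vartheta\ra$ has a central unipotent subgroup of finite index. It is generated by elements of finite order, so it is finite by Schur's theorem, and that subgroup is trivial. Hence $T\mapsto\theta$, $\tT\mapsto\vartheta$ defines an action with
\[
gV_x(z)g^{-1}=V_{gx}(z),\qquad gU_x(z)=U_{gx}(z).
\]

The two matrices in (ii) have finite order, and by Lemma \ref{poly} (i) they differ by an operator $\omega$ as above. So they are equal. The rest of (ii) follows on applying $\sigma_u$ to $V_{(0,1)}(0)=\sum\chi_B(V)\Pi_B$.

Let $\fr$ be a prime of $\QQ(\zeta_N)$ above $r$. Take $l=N_{r'}$ and $m=r^k$, with $k$ large and sufficiently divisible. Then $(m,l)\equiv g(1,0)$ for some $g\in\mathsf G_r$. The eigenvalues of $\rho^l$ have $r$-power order, so $V^{(m,l)}\equiv V^m$ and $U^{(m,l)}\equiv I(U^{\ot m})$ modulo $\fr$. Also $m$ is $r$-adically close to $0$. For $a\in\Gr\ot\QQ(\zeta_N)$ integral at $\fr$, we obtain
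\begin{equation}\label{frob}
g\,a_0\,g^{-1}\equiv a^m,\qquad gR_0\equiv n^{m-1}R\pmod{\fr},
\end{equation}
where $a_0=a_{(1,0)}(0)$ and $R_0=(R_\cC)_{(1,0)}(0)$. For large $r$ we have $g=1$. Hence $R_0=R$, and $a_0=a$ for every idempotent $a$. Since $S\Pi_BS^{-1}=(e_B)_0$, this proves (i).

Let $\xi$ be a spectral idempotent of $\tT_s$. If it is not integral at $\fr$, choose $c\in\fr$ such that $a=c\xi$ is integral at $\fr$ and non-zero modulo $\fr$. As $g$ commutes with $\xi$, \eqref{frob} gives $a\equiv c^{m-1}a\equiv0$, which is absurd. This proves (iii), because $T_s$ and $\tT_s$ generate $\mathsf G_s$.

If $r\mid n$ then $gR\equiv0$, whereas $\la R,\one\ra=1$; so $g$ acts non-trivially. If $r\nmid n$, then $\dim\Hom(R_\cC^{\ot m},FX)=n^{m-1}d(X)$ has bounded $r$-adic valuation, and $T_r=1$ by Lemma \ref{poly} (ii).
\end{proof}

\emph{From now on $S,T,\tT$ denote the operators on $\cK$ given by this proposition.}

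\subsection{Simple projective objects}

For $Y$ simple projective in $\cZ$, put $R_Y=R_{\chi_Y}$ and $f_Y=\chi_Y(R_Y)$. Define linear forms on $\cK$ by
\[
s(a)=\la Sa,\one\ra,\qquad t(a)=s(a)/s(Y_0).
\]
By Proposition \ref{cong} (i), $SY=s(Y)R_Y$, so $s(Y)\neq0$. Since $\theta_\one=1$, we have $t\circ\tT=t$.

For $J$ invertible and $X$ simple, let $\lambda_J(X)$ be their double braiding, and put $\dim J=\chi_\one(J)$. By (T2) and (T4), for $V$ simple,
\begin{equation}\label{inv}
\begin{gathered}
\chi_{J\ot X}(V)=\lambda_J(V)\chi_X(V),\qquad \chi_X(J)=\lambda_J(X)\dim J,\\
\theta_{J\ot X}=c_J^{\pm1}\chi_X(J)\,\theta_X .
\end{gathered}
\end{equation}

\begin{lemma}\label{points}
Let $X,Y$ be simple projective.
\begin{enumerate}[(i)]
\item $|s(Y)|^2f_Y=1$, and $\la\tT^jX,Y\ra=s(X)\overline{s(Y)}\,\chi_Y(T^jR_X)$ for all $j$.
\item The $\delta_u$ permute the simple projective objects up to signs, and $\sigma_us(Y)=s(\delta_uY)$.
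\item For each prime $r$, $s(Y)$ has the same valuation at all primes above $r$. This valuation is zero if $r\nmid n$.
\item All conjugates of $t(Y)$ have modulus at least $1$. If one has modulus $1$, then $Y\simeq J\ot Y_0$ with $J$ invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $e_Y\cK=\CC R_Y$ is a line, so $e_Y\Gr_\CC$ is a line and $\chi_Y(Y_0)\ne0$ by Lemma \ref{blocks}. Hence $f_Y\ne0$ and
\[
\la S^{-1}a,Y\ra=\chi_Y(a)/(s(Y)f_Y)\qquad(a\in\cK).
\]
The complex conjugate of the matrix $S$ is $S^{-1}$, so also $\la S^{-1}X,Y\ra=\overline{s(X)}\chi_X(Y)$. Comparing the two formulas for the pairs $(Y_0,Y)$ and $(Y,Y_0)$ gives $|s(Y)|^2f_Y\cdot|s(Y_0)|^2n^2=1$. The case $Y=Y_0$ shows that the second factor is $1$. The formula for $\tT^j=S^{-1}T^jS$ follows.

(ii) The matrix $\delta_u$ is rational, so $\delta_uY=cY'$ with $c\in\QQ$ and $\chi_{Y'}=\sigma_u\chi_Y$. Here $Y'$ is simple projective by Lemma \ref{blocks} (i). From $\sigma_us(Y)=c\,s(Y')$ and (i) we get $c=\pm1$.

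(iii) We have $\sigma_us(Y)=\la\delta_u^{-1}SY,\one\ra=s(Y)\la\delta_u^{-1}R_Y,\one\ra$. If $u\equiv1\pmod{N_r}$, the last factor is integral above $r$. These $\sigma_u$ permute the primes above $r$ transitively, which gives the first assertion. If $r\nmid n$ then $s(Y)$ is integral above $r$, and $1/|s(Y)|^2=f_Y$ is an algebraic integer.

(iv) We have $|t(Y)|^2=n^2/f_Y$, and $f_Y\le n^2$ because $|\chi(V)|\le d(V)$ for every character $\chi$ and object $V$. The same holds for the conjugates. In case of equality, $\chi_Y/d$ has modulus $1$ on simple objects, so it defines a tensor automorphism of the identity functor. This is an invertible object over $\one$ in the center $\cZ\boxtimes\cZ^{\rm rev}$ of $\cZ$, so it equals some $\lambda_J$. Then $\chi_Y=\chi_{J\ot Y_0}$.
\end{proof}

Let $K_0(\cC)$ be the ring, possibly without unit, of classes of projective objects of $\cC$. By pivotality, $\tau(U)=\dim\Hom(U,\one)$ satisfies $\tau(UV)=\tau(VU)$ for $V\in\Gr(\cC)$. If $X_i$ are the simple objects of $\cC$ and $P_i$ their covers, then $\tau(X_i^*P_j)=\delta_{ij}$.

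\begin{lemma}\label{codeg}
Let $\epsilon\in K_0(\cC)_\CC$ be a non-zero idempotent with $\epsilon K_0(\cC)_\CC\epsilon=\CC\epsilon$. Then $I(\epsilon)=\tau(\epsilon)R_Y$ for a simple projective $Y$ with $\theta_Y=1$, and $\tau(\epsilon)^2f_Y$ is a root of unity. Two such idempotents with $\epsilon'K_0(\cC)_\CC\epsilon=0$ give different objects $Y$.
\end{lemma}

\begin{proof}
The ring $\Gr$ acts on $\epsilon$ by a character $\chi$, so $I(\epsilon)=\tau(\epsilon)R_\chi$. By non-degeneracy of the pairing, $\tau(\epsilon)\ne0$ and $\epsilon V\epsilon=\tau(V\epsilon)\epsilon/\tau(\epsilon)$ for $V\in\Gr(\cC)$.

The coend $FI(U)=\int^XX^*\ot U\ot X$ has class $\sum_iX_i^*UE_i$, where $E_i$ is the injective hull of $X_i$. We have $E_i=P_i\beta$, where $\beta$ is the distinguished invertible object or its inverse. It is central in $\Gr(\cC)$ by Radford's formula and pivotality. Now
\[
\sum_i\epsilon X_i^*\epsilon P_i\epsilon=\tau(\epsilon)^{-2}\sum_i\tau(X_i^*\epsilon)\tau(P_i\epsilon)\,\epsilon=\tau(\epsilon)^{-1}\epsilon .
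\]
So $\tau(\epsilon)\chi(I(\epsilon))$ is a root of unity, and $\chi=\chi_Y$ with $Y$ simple projective by Lemma \ref{blocks}. The same formula for $FI$ gives $\chi'(I(\epsilon))=0$, so $\chi'\ne\chi$. Finally $\tT$ fixes $R_Y$, so $\theta_Y=1$.
\end{proof}

Taking $\epsilon=R_\cC/n$ gives $\theta_{Y_0}=1$.

\section{The principal $q$-block}\label{sec:block}

Now let $n=p^aq$ with $q$ odd, so that $S=S_pS_q$. Fix an isomorphism $\overline\QQ_q\simeq\CC$, and let $\fq$ be the resulting prime above $q$. Let $\cB$ be the set of blocks with $\chi_B\equiv d\pmod\fq$, and put $W=\bigoplus_{B\in\cB}\Pi_B\cK$. By Proposition \ref{cong} (iii), $\theta_{B,p}=1$ for $B\in\cB$.

The numbers $\mu_B=d(\Pi_BR)/n^2$, for all blocks $B$ of $\cZ$, are positive, rational, and have sum $1$. By Lemma \ref{points} (i),
\begin{equation}\label{gauss}
\la\tT_q^jY_0,Y_0\ra=\sum_B\mu_B\theta_{B,q}^{\,j}.
\end{equation}
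For $j=1$ all conjugates of this number have modulus less than $1$, since $T_q\ne1$.

\begin{lemma}\label{ss}
(i) Each block in $\cB$ is the block of a simple projective object.

(ii) $W$ is stable under $\mathsf G_q$, which acts unitarily for the basis $\cB$.

(iii) Some projective object of $\cZ$ has dimension prime to $q$.
\end{lemma}

\begin{proof}
(i) It suffices to find an element of $\Gr$ of dimension prime to $q$ which is a rational combination of projective objects; then Lemma \ref{blocks} (i) applies. This is clear if (iii) holds. If (iii) fails, each $\Pi_BR=\sum_{X\in B}d(P_X)X$ is divisible by $q$ in $\Gr$. Some $\mu_B$ is not $q$-integral: otherwise \eqref{gauss}, for $j=1$, would be an algebraic integer congruent to $1$ modulo $\fq$ with all conjugates of modulus less than $1$. For this $B$ the element $\Pi_BR/q$ will do.

(ii) The idempotent $E=\sum_{B\in\cB}e_B$ lies in $\Gr\ot\ZZ_q$. Choose an object $V\equiv E\pmod{q^k}$; then $V^{q^k}\equiv E$. Letting $k$ grow in Lemma \ref{poly} (ii), we see that $E$ commutes with $T_q$. Hence $W$ is stable under $\tT_q$, as well as under $T_q$. For $X,Y\in\cB$ we have $\la VX,Y\ra=\la V^*Y,X\ra$, and $e_B^*=\overline{e_B}$ by Proposition \ref{cong} (ii). So the spectral projections of $\tT_q$ are Hermitian on $W$.

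(iii) Otherwise $R\in q\Gr$. The operator $S_p^{-1}$ is a word in $T_p$ and in multiplication by a $q$-integral element. So the coordinates of $S_qY_0=s(Y_0)S_p^{-1}R$ are integral above $q$, and hence everywhere. A unit vector of cyclotomic integers has one non-zero coordinate. Then $Y_0$ is an eigenvector of $\tT_q$, contrary to \eqref{gauss}.
\end{proof}

Let $\Pi_\zeta$ be the spectral projections of $T_q$. By \eqref{gauss},
\begin{equation}\label{mass}
\|\Pi_\zeta S_qY_0\|^2=\sum_{\theta_{B,q}=\zeta}\mu_B .
\end{equation}
By an \emph{orbit} we mean an orbit of the diagonal matrices of $\mathsf G_q$ on the set of $Y\in\cB\setminus\{Y_0\}$ with $\theta_Y=1$.

\begin{lemma}\label{neighbour}
There are an orbit $\cO_0$ and numbers $c_Y$ of modulus $1$ such that $w=Y_0+\sum_{Y\in\cO_0}c_YY$ is $\mathsf G_q$-invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{ss} (iii), a limit of powers of a projective object is an idempotent of dimension $1$ in $K_0(\cC)\ot\ZZ_q$. Choose a primitive such idempotent $\epsilon$. Then $\Lambda=\epsilon(K_0(\cC)\ot\ZZ_q)\epsilon$ is a local $\ZZ_q$-order. It is isomorphic to $\epsilon(\Gr(\cC)\ot\ZZ_q)\epsilon$, and therefore self-dual for $\tau$.

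The central idempotent $\epsilon_0=R_\cC/n$ of $\Lambda\ot\QQ$ has $\tau(\epsilon_0)=1/n$. Hence $\Lambda\cap\QQ_q\epsilon_0=q\ZZ_q\epsilon_0$. Put $\Lambda'=(\epsilon-\epsilon_0)\Lambda$ and $\mathfrak m=\Lambda\cap\Lambda'$. Then $\Lambda'/\mathfrak m\simeq\FF_q$, so $\mathfrak m$ is the radical of $\Lambda'$. It is also the dual lattice of $\Lambda'$. Thus $x\mathfrak m\subseteq\mathfrak m$ implies $x\in\Lambda'$.

Choose $x\notin\Lambda'$ with $x\mathfrak m\subseteq\Lambda'$, from the socle of $q^{-1}\Lambda'/\Lambda'$. Then $x\pi$ is a unit of $\Lambda'$ for some $\pi\in\mathfrak m$, whence $\mathfrak m=\pi\Lambda'$ with $\pi$ invertible in $\Lambda'\ot\QQ$. So $\Lambda'=\ZZ_q[\pi]$ is the ring of integers of a totally ramified extension of $\QQ_q$.

Apply Lemma \ref{codeg} to the primitive idempotents $\epsilon_0,\dots,\epsilon_h$ of $\Lambda\ot\CC$. We get distinct objects $Y_0,\dots,Y_h$, which lie in $\cB$ because $\Lambda$ is local. The characters of $Y_1,\dots,Y_h$ form one orbit of the inertia group, so these objects form an orbit. Moreover $I(\epsilon)=S(\sum c_jY_j)$, where $c_j=\tau(\epsilon_j)/s(Y_j)$ has modulus $1$. The vector $I(\epsilon)$ is fixed by $\tT$. It is fixed by $T_q$ by Lemma \ref{poly} (ii), applied to objects approximating $\epsilon$. So it is $\mathsf G_q$-invariant, and so is $\sum c_jY_j$.
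\end{proof}

In particular the diagonal matrices of $\mathsf G_q$ fix $Y_0$. For $X,Y\in\cB$ put
\[
\mathbf S(X,Y)=q\la S_qY,X\ra,\qquad \kappa_X=\mathbf S(X,Y_0),\qquad\kappa_0=\kappa_{Y_0},\qquad h_0=|\cO_0| .
\]

\begin{lemma}\label{kappa}
The $\kappa_X$ are integers prime to $q$, and the $\mathbf S(X,Y)$ and $t(Y)$ are algebraic integers. Each $t(Y)$ is a unit away from $p$. The $c_Y$ are signs. Modulo every prime above $q$,
\begin{equation}\label{rankone}
\mathbf S(X,Y)\equiv\kappa_Xt(Y),\qquad \kappa_Y\equiv\kappa_0t(Y).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathbf S(X,Y)=t(Y)\cdot qs(Y_0)\la S_p^{-1}R_Y,X\ra$. Here $qs(Y_0)$ is a unit at $\fq$ and $R_Y\equiv R$. So $\mathbf S(X,Y)/t(Y)$ is integral at $\fq$ and congruent to $\kappa_X$. The $\kappa_X$ are rational because $\sigma_u(S_q)Y_0=S_qY_0$. Hence they are integers, with $\sum\kappa_X^2=q^2$. By \eqref{mass}, at least two are non-zero, so $|\kappa_X|<q$.

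Invariance of $w$ gives $\kappa_0+\sum_{Y\in\cO_0}\overline{c_Y}\kappa_Y=q$. The terms of the sum are equal, since the diagonal matrices fix $w$ and $S_qY_0$. So $c_Y=\pm1$ and $h_0|\kappa_Y|=q-\kappa_0$ on $\cO_0$.

Suppose that $\kappa_0=0$. Then $h_0\mid q$, and $\mu=\|\Pi_1S_qY_0\|^2\ge1/h_0$. Also \eqref{gauss} vanishes for $j=1$, since $\tT_q=T_q^{-1}S_q^{-1}T_q^{-1}$. Averaging over the Galois group shows that the blocks with $\theta_{B,q}$ of order $q$ have total weight $(q-1)\mu$. This forces $h_0=q$ and $T_q^q=1$. But then $\mathsf G_q$ acts through $\SL_2(\FF_q)$ and $h_0\mid q-1$, a contradiction.

So $\kappa_0$ is prime to $q$. By unitarity $\mathbf S(Y_0,Y)=\kappa_Y$, hence $\kappa_Y/t(Y)$ is a unit at $\fq$. Thus $\kappa_Y\ne0$, and $t(Y)$ is a unit at $\fq$. We get \eqref{rankone} modulo $\fq$. The set $\cB$ is the support of $S_qY_0$, so it does not depend on $\fq$. The remaining assertions follow from Proposition \ref{cong} (iii) and Lemma \ref{points} (iii), (iv).
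\end{proof}

We change the signs of the basis vectors $Y\ne Y_0$ of $W$ so that $\kappa_Y>0$, keeping the notation $Y$, $t(Y)$, $\mathbf S(X,Y)$. Then all $c_Y=1$, and the diagonal matrices of $\mathsf G_q$ permute the basis. Those of $\mathsf G_p$ permute it up to a common sign.

\section{Invertible objects in the center}\label{sec:inv}

We keep the setting of Section \ref{sec:block}. Our aim is the following result.

\begin{prop}\label{unit}
For some $Y\in\cB\setminus\{Y_0\}$, the algebraic integer $t(Y)$ is a unit.
\end{prop}

Put $\Omega=\QQ(\zeta_{N_{q'}})$. For $h\mid q-1$, let $\Omega_h$ be its compositum with the subfield of degree $h$ of $\QQ(\zeta_q)$. The Gaussian periods $\eta_1,\dots,\eta_h$ are an integral basis of $\Omega_h$ over $\Omega$. They have trace $-1$, and $\Tr(\eta_i\overline{\eta_j})=q\delta_{ij}-(q-1)/h$. Write $\mathcal M(\alpha)$ for the mean of $|\alpha|^2$ over all conjugates. It is at least $1$ for a non-zero algebraic integer.

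\begin{lemma}\label{cassels}
If $\alpha\in\Omega_h\setminus\Omega$ is an algebraic integer, then
\[
\mathcal M(\alpha)\ge\frac{q(h-1)+1}{h^2}\ge\frac{q+1}{h+2}.
\]
\end{lemma}

\begin{proof}
Write $\alpha=\sum a_j\eta_j$. Then
\[
h\mathcal M(\alpha)=\sum_j\mathcal M(a_j)+\frac{q-1}h\sum_{i<j}\mathcal M(a_i-a_j).
\]
The $a_j$ are not all equal, so some $a_j$ and at least $h-1$ differences are non-zero. The second inequality amounts to $(h-2)(q-h-1)\ge0$.
\end{proof}

We also use the following facts, which are visible in the induced models of the representations of $\SL_2(\FF_q)$. An irreducible representation with a $T$-fixed vector is trivial, or Steinberg, or lies in a principal series induced from a non-trivial character.
\begin{enumerate}
\item[(R1)] In the first two cases the $T$-fixed vectors form a line, fixed by the diagonal matrices. On it $\Pi_1S$ acts by $1$ and by $-1/q$ respectively. In the Steinberg case, $S$ sends this line to a line with components of equal length in the other $q-1$ eigenspaces of $T$.
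\item[(R2)] In the third case no non-zero $T$-fixed vector is fixed by the diagonal matrices, and $\sqrt q\,\Pi_1S$ is unitary on the $T$-fixed vectors.
\item[(R3)] In any representation, an eigenvector $X$ of $T$ with eigenvalue $\ne1$ satisfies $\|\Pi_1S^{-1}X\|^2\le\frac2q\|X\|^2$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{unit}]
Suppose not. Then for $Y\ne Y_0$, the number $t(Y)$ has the same positive valuation at all primes above $p$, and all its conjugates have modulus greater than $1$. In this proof we write $S,T,\tT$ for $S_q,T_q,\tT_q$ acting on $W$. We call $X\in\cB$ \emph{twisted} if $\theta_X\ne1$.

\begin{claim}\label{c1}
$p\mid\kappa_X$ for $X\ne Y_0$, and $\mathsf G_q$ acts through $\SL_2(\FF_q)$.
\end{claim}

Indeed, $t\circ\tT=t$ reads
\[
q\theta_Xt(X)=\kappa_X+\sum_{Y\ne Y_0}\theta_Y^{-1}\overline{\mathbf S(X,Y)}\,t(Y),
\]
which gives the first assertion. Suppose that some $\theta_{B,q}$ has order at least $q^2$. The diagonal matrices raise it to all square powers prime to $q$. By \eqref{mass}, $\cB$ then has at least $q(q-1)/2$ twisted elements. So $q^2=\sum\kappa_X^2\ge2q(q-1)$, which is false.

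\smallskip
Put $m=q-\kappa_0$. Let $g\ge2$ be the greatest common divisor of the $\kappa_X$ for $X$ twisted, and write $\kappa_X=g\kappa_X'$ and $m=g^2L$. By (R1), the Steinberg component $y$ of $Y_0$ has $\|y\|^2=m/(q+1)$, and
\begin{equation}\label{sector}
\sum_{\theta_X=\zeta}\kappa_X'^{\,2}=L\qquad\text{for each }\zeta\ne1\text{ with }\zeta^q=1 .
\end{equation}

\begin{claim}\label{c2}
For each orbit $\cO$ there is an integer $b_\cO>0$ such that $\sum_{Y\in\cO}Y+(b_\cO/g)Y_0$ is invariant. We have $b_{\cO_0}=g$. For $Y\in\cO$ and $X$ twisted,
\begin{gather}
\sum_{Y'\in\cO}\mathbf S(X,Y')=-b_\cO\kappa'_X,\qquad|\cO|\kappa_Y=b_\cO m/g,\label{b}\\
q+1=g^2L+\sum_\cO b_\cO^2L/|\cO| .\label{norm}
\end{gather}
\end{claim}

The vector $Y_0$ and the orbit sums are a basis of the vectors fixed by the Borel subgroup. In this basis $q\Pi_1S$ has an integer matrix, of rank at most one modulo $q$ by \eqref{rankone}. Its eigenvalues are $q$ and $-1$, so $-1$ is simple. Thus the Steinberg representation occurs once in $W$. This gives rational numbers $b_\cO$ with the stated invariance. Applying $qS$ and comparing coordinates gives \eqref{b}, so $b_\cO$ is a positive integer. Computing $\|y\|^2$ in the same orthogonal basis gives \eqref{norm}.

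\begin{claim}\label{c3}
$\sum_\cO(|\cO|-1)\le2(L-1)$. For each orbit, $\gcd(b_\cO,|\cO|)=1$ and $|\cO|$ divides $L$.
\end{claim}

Put $h=|\cO|$ and $b=b_\cO$, and fix $Y\in\cO$. For $X$ twisted, the $\mathbf S(X,Y')$ with $Y'\in\cO$ are the conjugates of $\mathbf S(X,Y)$. So $\mathbf S(X,Y)=\sum_ja_j(X)\eta_j$ with $a_j(X)\in\ZZ$, and $\sum_ja_j(X)=b\kappa'_X$ by \eqref{b}. Define
\[
\nu_\cO(X)=\sum_j\big(a_j(X)-b\kappa'_X/h\big)^2 .
\]
Then $\nu_\cO(X)/q$ is the squared length of the projection of $S^{-1}X$ to the vectors supported on $\cO$ with coordinate sum zero. Those vectors lie in representations of type (R2). The Steinberg component of $X$ has squared length $\kappa_X'^{\,2}/L$. So (R2) and (R3) give
\begin{equation}\label{nu}
\sum_{X\text{ twisted}}\nu_\cO(X)=(q-1)(h-1),\qquad\sum_\cO\nu_\cO(X)\le2(1-\kappa_X'^{\,2}/L).
\end{equation}
There are at most $(q-1)L$ twisted objects. Summing the inequality over them proves the first assertion.

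The sum $\sum_{\theta_X=\zeta}\kappa'_X\mathbf S(X,Y)$ is the product of $SY$ with a vector of the Steinberg representation. It is therefore independent of $Y\in\cO$. Hence the $h$ integers $\sum_{\theta_X=\zeta}\kappa'_Xa_j(X)$ are equal. Their sum is $bL$, so $h\mid bL$.

Suppose that a prime $r$ divides $b$ and $h$, and let $\nu_\cO(X)\ne0$. Since $\nu_\cO(X)<2$, the $a_j(X)$ take two consecutive values. One of them is taken $i\le h/2$ times, where $i\equiv\pm b\kappa'_X\pmod h$. Thus $r\mid i$ and $\nu_\cO(X)=i(h-i)/h<2$. This forces $i=r=2$, or $i=r=3$ and $h=6$.

The number of such $X$ with $\theta_X=\zeta_q^j$ depends only on whether $j$ is a square; call the two numbers $n_+$ and $n_-$. By \eqref{nu},
\[
n_++n_-=\frac{2h(h-1)}{r(h-r)} .
\]
This is an integer only for $r=2$, $h=4$, where it is $6$. In that case $b\equiv2\pmod4$, and $\kappa'_X$ is odd exactly when $\nu_\cO(X)\ne0$. By \eqref{sector}, $n_+\equiv L\equiv n_-\pmod4$. So $L$ is odd, contrary to $4\mid bL$. Hence $\gcd(b,h)=1$ and $h\mid L$. The claim is proved.

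\smallskip
Let $M$ be the least common multiple of the orbit sizes, so that $h_0\mid M\mid L$. By Lemma \ref{points} (ii), $t(Y)\in\Omega_{|\cO|}$ for $Y\in\cO$. We next express $t$ on twisted objects through these values.

Put $\tP_\zeta=S\Pi_\zeta S^{-1}$. By Proposition \ref{cong}, $\tP_1$ has entries in $\ZZ[1/q]$. On $\Pi_1W$ the eigenvalues of $\Pi_1\tP_1$ are among $1,q^{-1},q^{-2}$. So there is a map $\Psi:W\to\Pi_1W$, with entries in $\ZZ[1/q]$, such that $\tP_1\Psi=\tP_1$. Since $t\circ\tP_1=t$, for $X$ twisted we get
\begin{equation}\label{psi}
t(X)=\sum_{\theta_Y=1}\la\Psi X,Y\ra\,t(Y)\in\Omega_M .
\end{equation}
Like $X$, the vector $\Psi X$ is orthogonal to the invariants. From $\tP_1y=-Sy/q$ and $\Pi_1\tP_1y=y/q^2$ we find $\la\Psi X,Y_0\ra=-\kappa_X$.

Call $Y\ne Y_0$ \emph{small} if $\alpha=g/t(Y)$ is an algebraic integer. This means that the $p$-adic valuation of $t(Y)$ is at most that of $g$. All conjugates of $\alpha$ have modulus less than $g$.

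\begin{claim}\label{c4}
If $Y$ is small, then $\alpha\in\Omega$.
\end{claim}

Suppose not. Put $h=|\cO|$ if $Y$ lies in an orbit $\cO$, and $h=M$ if $Y$ is twisted. Then $h\ge2$, and Lemma \ref{cassels} gives $q+1<(h+2)g^2$. On the other hand $q+1\ge g^2(L+L/h_0)$ by \eqref{norm}. As $h$ and $h_0$ divide $L$, we conclude that
\[
h=h_0=M=L,\qquad q+1\ge(M+1)g^2,
\]
and that $\cO_0$ is the only orbit with $b_\cO=g$.

\emph{Case 1: $Y$ lies in an orbit $\cO$.} The Galois group permutes the orbits, preserving their sizes and the numbers $b_\cO$. By Claim \ref{c3} at most two orbits have size $M$. So it preserves $\cO$, and the $t(Y')$, $Y'\in\cO$, run over the conjugates of $t(Y)$. Their product is an integer of modulus at least $2$. For $x_1,\dots,x_M\in[0,1]$ one has $\sum x_j\le M-1+\prod x_j$. Hence
\[
\frac{g^2(M^2-1)-M+2}{M^2}\le\frac{q(M-1)+1}{M^2}\le\mathcal M(\alpha)\le g^2\,\frac{M-3/4}{M}.
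\]
This says that $g^2(3M/4-1)\le M-2$, which is false for $g,M\ge2$.

\emph{Case 2: $Y$ is twisted.} For $\zeta\ne1$, Lemma \ref{points} (i) and \eqref{mass} give
\[
\|\tP_\zeta Y\|^2=|s(Y)|^2\chi_Y(\Pi_\zeta R_Y)\le|s(Y)|^2d(\Pi_\zeta R)=|t(Y)|^2m/q^2 .
\]
By (R3) the sum of the left sides is at least $1-2/q$. So $|t(Y)|^{-2}\le m(q-1)/(q(q-2))$, and the same holds for all conjugates. Since $m=Mg^2$,
\[
\frac{q(M-1)}{M^2}<\mathcal M(\alpha)\le\frac{Mg^4(q-1)}{q(q-2)}<\frac{Mq(q+1)}{(M+1)^2(q-2)} .
\]
Therefore $q-2<3M^3/(M^2-M-1)$. For $M=2,3,4$ this gives $q<26$, $q<19$, $q<20$, and for $M\ge5$ it gives $q<4M+3$. But $g\ge2$ is prime to $M$ by Claim \ref{c3}, $q\equiv1\pmod M$, and $q+1\ge(M+1)g^2$. These give $q\ge26$, $q\ge19$, $q\ge44$ and $q\ge4M+3$ respectively. The claim is proved.

\begin{claim}\label{c5}
If $Y$ is small and $\theta_Y=1$, then $t(Y)\in p\ZZ$ and $Y-t(Y)Y_0$ is invariant.
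\end{claim}

Let $Y\in\cO$, $h=|\cO|$ and $b=b_\cO$. The prime $q$ is unramified in $\Omega$. So \eqref{rankone} and \eqref{b} show that $q$ divides $\alpha b+g^2h$ in the ring of integers of $\Omega$.

If $\cO\ne\cO_0$, then $q+1\ge g^2L+g^2+b^2$ by \eqref{norm}. All conjugates of $\alpha b+g^2h$ have modulus less than $gb+g^2L<q$. If $\cO=\cO_0$, then $q$ divides $\alpha+gh$, whose conjugates have modulus less than $g(1+h)\le(q+1)/g<q$.

In both cases $\alpha b+g^2h=0$, that is, $t(Y)=-b/(gh)$. This is an integer, so $h=1$ by Claim \ref{c3}. Now Claim \ref{c2} gives the assertion.

\smallskip
To finish, choose a twisted $X$ with $p\nmid\kappa'_X$. By Claim \ref{c5}, $\la\Psi X,Y\ra=-\kappa_Xt(Y)$ for the small $Y$ in \eqref{psi}. These $Y$ and $Y_0$ together contribute $-\kappa_X(1+\sum t(Y)^2)$, which has the same $p$-adic valuation as $g$. The other terms have larger valuation. So $X$ is small.

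By Claim \ref{c4}, $\gamma=\kappa_X/t(X)$ is an integer of $\Omega$. By \eqref{rankone}, $q$ divides $\kappa_0-\gamma$. All conjugates of $\gamma$ have modulus less than $\kappa_X\le\sqrt m$.

Now $\kappa_0=q-m\ge m/h_0-1\ge3$ by \eqref{norm}, and $\kappa_0\equiv1\pmod{h_0}$. Hence
\[
\kappa_0\ge\max(h_0+1,\ m/h_0-1)\ge\sqrt m .
\]
For the last inequality, use the first term if $m/h_0\le h_0+2$ and the second otherwise. Thus every conjugate of $\kappa_0-\gamma$ has modulus strictly between $0$ and $\kappa_0+m=q$. This is impossible for a multiple of $q$.
\end{proof}

Let $\Gamma_0$ be the group of invertible objects $J\in\cZ$ of $p$-power order with $J\ot Y_0\in\cB$. By \eqref{inv}, the condition means that $q\mid d(X)$ for every simple $X$ with $\lambda_J(X)\ne1$. So $\Gamma_0$ is stable under all braided autoequivalences.

\begin{prop}\label{boson}
(i) Every $J\in\Gamma_0$ has $c_J=\dim J=\theta_J=1$.

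(ii) If $\Gamma_0=1$, then $\cZ$ has an invertible object $J$ of order $q$ with $c_J=1$.
\end{prop}

\begin{proof}
(i) By \eqref{inv}, $c_J^{\pm1}=\theta_{J\ot Y_0}$. The left side has $p$-power order and the right side has $q$-power order, so $c_J=1$.

Let $o$ be the order of $J$. Then $\lambda_J$ is a faithful grading by the $o$-th roots of unity, and the $\mu_B$ in each component have sum $1/o$. For an $o$-th root of unity $\omega\ne1$ consider
\[
o\sum_{\lambda_J(B)=\omega}\mu_B\theta_{B,q}=\sum_{j=0}^{o-1}\omega^{-j}\,t(J^j\ot Y_0)\,\la\tT_qY_0,J^j\ot Y_0\ra ;
\]
the equality comes from Lemma \ref{points} (i), since $|t(J^j\ot Y_0)|=1$. The right side is integral away from $q$. The $\mu_B$ on the left are $q$-integral, so this number is an algebraic integer congruent to $1$ modulo $\fq$. It is also a weighted mean of roots of unity. Hence $\theta_{B,q}$ is constant on the component.

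For $Y\in\cB$ we have $\lambda_J(Y)\dim J\equiv1\pmod\fq$. So $\cB$ lies in the component $\omega=(\dim J)^{-1}$. The twist is not constant on $\cB$, by \eqref{mass}. Thus $\dim J=1$, and $\theta_J=1$ by \eqref{inv}.

(ii) By Proposition \ref{unit} and Lemma \ref{points} (iv), there is $J\ne\one$ with $J\ot Y_0\in\cB$. Its powers have the same property, so its order is a power of $q$. If $c_J=1$, a power of $J$ will do.

Otherwise, since $q$ is odd, \eqref{inv} shows that $\theta_{J'}\ne1$ for $J'=J$ or $J^{-1}$. The form $a\mapsto\la Sa,J'\ra$ is multiplied by $\theta_{J'}$ under $\tT_q$, so it kills $w$:
\[
1+\sum_{Y\in\cO_0}t(Y)\chi_Y(J'^*)=0 .
\]
Hence $t(Y)$ is a unit for some $Y\in\cO_0$. Then $Y\simeq J''\ot Y_0$ with $J''\ne\one$ and $c_{J''}^{\pm1}=\theta_Y=1$, and we are back in the first case.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first treat pivotal categories. We then show that a Hopf algebra of dimension $p^aq$, or its dual, becomes pivotal after adjoining a group-like of $p$-power order.

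\subsection{Pivotal categories}

Let $\Rep\Gamma\subset\cZ$ be Tannakian. The de-equivariantization $\cZ_\Gamma$ is an integral $\Gamma$-crossed braided category. Its trivial component $\cZ_\Gamma^0$ is non-degenerate, and every component has dimension $n^2/|\Gamma|^2$. A $\Gamma$-stable Tannakian subcategory of $\cZ^0_\Gamma$ equivariantizes to a Tannakian subcategory of $\cZ$ containing $\Rep\Gamma$, and de-equivariantization can be done in stages. See \cite[Section 4]{DGNO}, and \cite{Sh} for centralizers in the non-semisimple case.

\begin{proof}[Proof of Theorem \ref{cat}]
Consider the Tannakian subcategories $\Rep\Gamma$, with $\Gamma$ a $p$-group, for which $\cZ_1=\cZ_\Gamma^0$ is the center of a pivotal integral finite tensor category $\cC_1$. Choose one with $|\Gamma|$ maximal. The dimension of $\cC_1$ is $n/|\Gamma|$, so Proposition \ref{boson} applies to it.

By part (i) of that proposition, the group $\Gamma_0$ of $\cZ_1$ spans a $\Gamma$-stable Tannakian subcategory. Moreover $A=\bigoplus_{J\in\Gamma_0}J$ is a commutative special symmetric Frobenius algebra. So the category of $A$-modules in $\cC_1$ is a pivotal finite multitensor category. Its center is the category of local $A$-modules in $\cZ_1$ \cite{Sc}. In particular it is indecomposable, and it has the same center as any of its diagonal components \cite{KZ}. Such a component is pivotal. It is integral, being a surjective image of its center. By maximality, $\Gamma_0=1$.

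Let $Q$ be the group of invertible objects of $\cZ_1$ of $q$-power order, with the quadratic form $J\mapsto c_J$. Its order divides $q^2$, and by part (ii) it has an isotropic subgroup of order $q$. It is not isotropic of order $q^2$, since $q^4\nmid n^2$. So either this subgroup is unique, or $Q$ is a hyperbolic plane and there are two.

Suppose that some $\gamma\in\Gamma$ exchanges the two. Then $\gamma$ acts on $Q$ as a reflection, with anisotropic eigenlines $Q_+$ and $Q_-$. Let $X$ be simple of degree $\gamma$ in $\cZ_\Gamma$. The crossed braiding gives $J\ot X\simeq\gamma(J)\ot X$, so $Q_-$ fixes $X$ and $P_X$. As $Q$ is non-degenerate, it acts freely on the simple objects of $\cZ_1$. Hence $q$ divides $d(X\ot X^*)$, and so $q\mid d(X)$. In the same way $q\mid d(P_X)$.

Also $Q_+$ acts freely on the simple objects of degree $\gamma$, since tensoring with $J\in Q_+$ multiplies the double braiding with $J$ by $c_J^2$. So $q^3$ divides $\sum_Xd(X)d(P_X)=n^2/|\Gamma|^2$, which is false.

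Thus $Q$ has a $\Gamma$-stable isotropic subgroup of order $q$. It gives a Tannakian subcategory $\Rep(\ZZ/q\rtimes\Gamma)$ of $\cZ$. The quotient of this group by the kernel of the action of $\Gamma$ is some $G_e$.
\end{proof}

\subsection{The antipode}

Let $\dim H=n=p^aq$, with $q$ odd. By Radford's formula \cite{R}, $\cS^4$ is the composite of conjugation by a group-like of $H$ and the coadjoint action of a group-like of $H^*$. These two maps commute, so the order of $\cS^4$ divides $n$ by \cite{NZ}. Moreover the $q$-part of $\cS^2$ has the form
\begin{equation}\label{qpart}
h\mapsto x(\varphi\rightharpoonup h\leftharpoonup\varphi^{-1})x^{-1},
\end{equation}
where $x\in H$ and $\varphi\in H^*$ are group-likes of order dividing $q$.

\begin{lemma}\label{pair}
If group-likes $x\in H$ and $\varphi\in H^*$ have order $q$, then $\varphi(x)\ne1$.
\end{lemma}

\begin{proof}
Otherwise $x$ lies in the coideal subalgebra of $\varphi$-invariants. This has dimension $p^a$ and would be free over $\CC\la x\ra$ by \cite{NZ}.
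\end{proof}

\begin{lemma}\label{antipode}
(i) The order of $\cS^2$ has no prime divisor other than $p$ and $q$.

(ii) In $H$ or in $H^*$, the $q$-part of $\cS^2$ is conjugation by a group-like.
\end{lemma}

\begin{proof}
Let $H'=H\rtimes\la y\ra$, where the group-like $y$ acts by $\cS^2$ and has the same order. Then $\Rep H'$ is pivotal, and Section \ref{sec:center} applies to it. A character $\eta$ of $\la y\ra$ is an invertible object of the center, with trivial half-braiding and with twist $\eta(y)^{\pm1}$. If $A$ is a group of group-likes, the module $U=H'\ot_{\CC A}\CC$ is projective. For a character $\chi$ of $H'$,
\begin{equation}\label{rec}
\Hom_{H'}(U^{\ot m},\chi)=\Hom_A(U^{\ot(m-1)},\chi).
\end{equation}

(i) We may assume that $n$ is odd. Suppose that $\la y\ra$ contains an involution $\iota$, and let $f$ be its trace on $H$; it is odd. Take $A=\la y\ra$, and sum \eqref{rec} over the $\eta$ with $\eta(\iota)=-1$. The total dimension is $(n^{m-1}-f^{m-1})/2$. For $m=2^k$ it tends to $0$ in $\ZZ_2$, by Lemma \ref{poly} (ii). So $f=n$ and $\iota$ acts trivially, a contradiction.

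(ii) We may assume that $x$ and $\varphi$ in \eqref{qpart} have order $q$, so that $\varphi(x)\ne1$. It suffices to show that $x$ is central.

Extend $\varphi$ to $H'$ by $\varphi(y)=1$. By \eqref{qpart}, the action of $z=x^{-1}y_q$ is a half-braiding on $\varphi$. Call this object of the center $J$. The twist of $J^i\ot\eta$ is $(\varphi^i\eta)(z^i)^{\pm1}\eta(y)^{\pm1}$, with signs fixed by conventions. So for one of $i=\pm1$, its $q$-part is $\varphi(x)^{\pm1}\ne1$ for every $\eta$.

Take $A=\la x,y\ra$, so that $\dim U=p^a$. Let $r_j$ be the trace of $x^j$ on $U$; it is congruent to $p^a$ modulo $1-\zeta_q$. Sum \eqref{rec} over the characters $\varphi^i\eta$. By Lemma \ref{poly} (ii), $\sum_j\varphi(x)^{-ij}r_j^{m-1}$ tends $q$-adically to $0$ for $m=q^k$. All $r_j^m$ have the same non-zero limit. Therefore
\begin{equation}\label{sum}
1+\sum_{j=1}^{q-1}\varphi(x)^{-ij}\,p^a/r_j=0 .
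\end{equation}

The trace of $h\mapsto x^jhx^l$ on $H$ vanishes unless $q\mid j+l$, as one sees by conjugating with $h\mapsto\varphi\rightharpoonup h$. So $qr_j=\Tr(\Ad x^j|H)$. Let $\psi$ be the character of $\Gr(\Rep H')$ given by the trace of $x^j$, and put $R_\psi=\sum\psi(X^*)P_X$. Then
\[
f=\psi(R_\psi)=\Tr(\Ad x^j|H')=|\la y\ra|\,qr_j\ne0 .
\]
Lemma \ref{codeg}, applied to $R_\psi/f$, shows that $f^2$ is some $f_Y$ up to a root of unity. By Lemma \ref{points}, $r_j$ has the same valuation at all primes above $p$. By \eqref{sum}, $p^a$ then divides $r_j$ for some $j\ne0$. All conjugates of $r_j$ have modulus at most $p^a$, so $|\Tr(\Ad x^j|H)|=n$. Thus $\Ad x^j$ is a scalar, and $x$ is central.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is symmetric in $H$ and $H^*$. By Lemma \ref{antipode}, we may assume that $H'=H\rtimes C$ is pivotal, where $C$ is the cyclic group generated by the $p$-part of $\cS^2$. By Theorem \ref{cat}, the center of $\Rep H'$ has a Tannakian subcategory $\Rep G$, with $G=G_{e'}$ for some $e'$.

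The double braiding with a character of $C$ is given on $\Rep G$ by a central $p$-element of $G$, so it is trivial. Hence the objects of $\Rep G$, as Yetter--Drinfeld modules, have coaction with values in $H$. Restriction to $H$ gives a braided tensor functor $\Rep G\to\Rep D(H)$. Its image is $\Rep G_0$ for a subgroup $G_0\subseteq G$.

If the restriction of a simple object contains $\one$, then that object is a character of $C$, since the $H$-invariant coinvariant vectors form a subobject. It is then trivial on $\ZZ/q\subseteq G$. So $\ZZ/q$ acts trivially on $G/G_0$, and $G_0\simeq G_e$ for some $e$.

The Sylow subgroups of $G_e$ are cyclic, so no non-trivial subgroup carries a non-degenerate $2$-cocycle. Hence $\Rep G_e$ has only one fiber functor \cite{EGNO}. The quotient of $D(H)$ which corresponds to $\Rep G_e$ is therefore $(\CC G_e,1\ot1)$. This is (i).

The images of $H$ and $H^{*\mathrm{cop}}$ are the group algebras of two subgroups whose product is $G_e$. One of them has order divisible by $q$, and so is some $G_f$. Dualizing gives (ii).

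Let $e=1$. A non-trivial character of $G_1$ is a one-dimensional Yetter--Drinfeld module of order $q$, given by group-likes $\varphi\in H^*$ and $x\in H$. Its self-braiding is trivial, so $\varphi(x)=1$. By Lemma \ref{pair}, one of $x$ and $\varphi$ is trivial. The Yetter--Drinfeld condition then says that the other is central. This is (iii).
\end{proof}

\end{document}
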